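# Singularities and band shape in the Lifshitz model with Rashba coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, with controlled errors, the density of states of identical point impurities of concentration $n$ in a two-dimensional Rashba gas. The splitting of a pair decreases strictly with distance and never vanishes, so the square-root singularities predicted earlier are absent. Strong spin-orbit coupling instead produces singularities $|\varepsilon-\varepsilon_N|^{-2/3}$, whose positions and amplitudes we find in closed form. They persist for all $n\ll k_0k_c/\ln(k_0/k_c)$, where $k_0$ is the spin-orbit wave vector and $1/k_c$ is the localization radius. For $n\ll k_c^2$ we also obtain the limiting shape of the body of the band. It is asymmetric without spin-orbit coupling and becomes symmetric once $k_0\gg n^{1/2}$.

## I. Introduction

In the Lifshitz model [1,2], identical short-range impurities are placed at random with concentration $n$. Each binds an electron with energy $\varepsilon_0$ and decay constant $k_c$, and tunneling turns this level into a band. Rashba coupling [3] moves the bottom of the free spectrum to a ring $k=k_0$ and makes the bound-state wave function oscillate [4,5].

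Raikh [6] combined the two effects in the regime $n\ll k_c^2\ll k_0^2$. He obtained a pair splitting proportional to $J_0(k_0\rho)\pm J_1(k_0\rho)$, which vanishes at discrete distances $\rho$. From it he inferred inverse-square-root singularities in the density of states.

We show that spin-orbit coupling does create singularities, but with a different origin, exponent and position. Our results are as follows.

1. The exact pair splitting has neither zeros nor extrema, Eq. (8). At any fixed $k_0/k_c$, the leading low-density term of the density of states is analytic on each side of $\varepsilon_0$, Eq. (15).
2. For $k_0/k_c\to\infty$, the density of states of the full random system is given by Eq. (17) and has singularities with exponent $-2/3$. This holds for $n\ll k_0k_c/\ln(k_0/k_c)$, even when many impurities lie within one localization radius.
3. For $n\ll k_c^2$ and any $k_0$, the body of the band has a limiting shape with bounded density on the logarithmic energy scale, Eqs. (24) and (25). Spin-orbit coupling controls only its asymmetry.
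4. The exponent describing the depletion of states near $\varepsilon_0$ is one quarter of the nearest-neighbor value used in Ref. [6], Eq. (27).

Several ingredients are known. The free Green function is given in Ref. [7]. The estimate in Sec. IV adapts a method for random submatrices, decoupling followed by matrix Chernoff bounds [8,9]. Section V builds on Lifshitz's heuristic treatment of the spinless problem [1], in which the levels are determined by the shortest closed contours through the impurities. For a fixed matrix, the link between exponentially small eigenvalues and optimal assignments was established in Ref. [10].

## II. A point impurity with spin-orbit coupling

We set $\hbar^2/2m=1$ and write the Hamiltonian as
$$H=k^2+2k_0[\mathbf k\times\boldsymbol\sigma]_z=(D-k_0)^2-k_0^2,$$
where $D=-[\mathbf k\times\boldsymbol\sigma]_z$ and $D^2=k^2$. The binding energy $\varepsilon=q^2>0$ is measured downward from $-k_0^2$, and $\varepsilon_0=k_c^2$. With $z=k_0+iq$, the resolvent is
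$$G=\frac1{(D-k_0)^2+q^2}=\frac1{2iq}\left[\frac{D+z}{k^2-z^2}-\frac{D+\bar z}{k^2-\bar z^2}\right].\tag{1}$$

The kernel of $(k^2-z^2)^{-1}$ is $\frac i4H_0^{(1)}(zr)$. On radial functions $D=i\tau\,\partial_r$, where $\tau=[\hat{\mathbf r}\times\boldsymbol\sigma]_z$ and $\tau^2=1$. Introducing $u_j=zH_j^{(1)}(zr)$, we obtain
$$G(\mathbf r)=A-i\tau B\equiv t\,e^{-i\tau\theta},\qquad A=\frac{\operatorname{Re}u_0}{4q},\quad B=\frac{\operatorname{Re}u_1}{4q}.\tag{2}$$
Thus $G$ is a scalar amplitude $t=(A^2+B^2)^{1/2}$ times a spin rotation, and $G(-\mathbf r)=G(\mathbf r)^\dagger$.

At large distances, uniformly in $k_0/q$,
$$t=\Big(\frac{|z|}{8\pi q^2r}\Big)^{1/2}e^{-qr}\Big[1+O\Big(\frac1{|z|r}\Big)\Big],\qquad \theta=k_0r+\frac{\arg z}2-\frac\pi4+O\Big(\frac1{|z|r}\Big).\tag{3}$$
At small distances $B\to0$ and $A=-\frac1{2\pi}\ln(e^{\gamma}r/2)+Q(\varepsilon)+o(1)$, where $\gamma$ is Euler's constant and
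$$Q(\varepsilon)=\frac1{2\pi}\Big[\frac{k_0}q\arctan\frac{k_0}q-\ln|z|\Big].\tag{4}$$
The identity $\partial_\varepsilon G=-G^2$ gives
$$I\equiv\int t^2\,d^2r=-\frac{dQ}{d\varepsilon}=\frac1{4\pi q^2}\Big[1+\frac{k_0}q\arctan\frac{k_0}q\Big].\tag{5}$$

A point impurity with level $\varepsilon_0$ is defined by the usual boundary condition: near it, the wave function is a constant spinor times $-\frac1{2\pi}\ln(e^\gamma r/2)+Q(\varepsilon_0)$, up to $o(1)$. For several impurities, a bound state $\sum_jG(\mathbf r-\mathbf r_j)c_j$ therefore obeys
$$Tc=s\,c,\qquad T_{ij}=(1-\delta_{ij})\,G(\mathbf r_i-\mathbf r_j),\qquad s=Q(\varepsilon_0)-Q(\varepsilon).\tag{6}$$
The sign of $s$ is that of $\varepsilon-\varepsilon_0$.

The blocks of $T$ are real quaternions, so its eigenvalues form Kramers doublets. We count each doublet once. Accordingly, ranks and the trace "tr" are half the usual ones.

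The derivative $\partial_\varepsilon(T-s)$ is minus the Gram matrix of the functions $G(\cdot-\mathbf r_j)$, so it is negative definite. Also, $T-s<0$ for large $\varepsilon$. Hence the number of levels deeper than $\varepsilon$ equals the number of eigenvalues of $T(\varepsilon)$ above $s(\varepsilon)$.

For Poisson impurities in a large square, let $P(\varepsilon)$ be the mean number, per unit area, of levels displaced from $\varepsilon_0$ beyond $\varepsilon$. It counts the eigenvalues of $T$ above $s$ if $s>0$, and the remaining ones, at or below $s$, if $s<0$. The density of states is $g=|dP/d\varepsilon|$. All our estimates hold for both the upper and the lower limit of $P$ as the square grows.

## III. A pair of impurities

For two impurities at distance $\rho$, Eq. (2) gives $T^2=t(\rho)^2$ and $\operatorname{tr}T=0$. The two doublets are therefore determined by
$$t(\rho,\varepsilon)=|s(\varepsilon)|.\tag{7}$$

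To find how $t$ depends on distance, we use the Bessel relations $u_0'=-zu_1$ and $u_1'=zu_0-u_1/r$. They imply
$$\tfrac12\frac d{dr}\big[(\operatorname{Re}u_0)^2+(\operatorname{Re}u_1)^2\big]=q\operatorname{Im}(\bar u_0u_1)-\frac{(\operatorname{Re}u_1)^2}r,$$
$$\frac d{dr}\big[r\operatorname{Im}(\bar u_0u_1)\big]=qr\big(|u_0|^2+|u_1|^2\big).$$
Integrating the second relation from infinity and inserting it into the first, we get
$$\frac{dt^2}{dr}=-\frac{2B^2}r-\frac1{8r}\int_r^\infty\big(|u_0|^2+|u_1|^2\big)\,r'dr'<0.\tag{8}$$

So $t$ falls from $\infty$ to $0$ with nonzero slope, for every $k_0$ and $\varepsilon$. Denote the inverse function by $\rho(t)$. Equation (7) has exactly one root, $\rho_\varepsilon=\rho(|s|)$. By the implicit function theorem, this root is analytic in $\varepsilon$ for $\varepsilon\ne\varepsilon_0$.

Now let $\delta=k_c/k_0\to0$ at fixed $x=k_0r$ and $\varepsilon/\varepsilon_0$. Equations (2) and (4) give
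$$\frac{4q}{k_0}\,t\to f(x)=\big[J_0^2(x)+J_1^2(x)\big]^{1/2},\qquad \frac{4q}{k_0}\,s\to\kappa=\Big(\frac\varepsilon{\varepsilon_0}\Big)^{1/2}-1.\tag{9}$$
The function $f$ decreases from 1 to 0 and satisfies
$$ff'=-J_1^2(x)/x.\tag{10}$$
It has a horizontal inflection at each positive zero of $J_1$. These inflections produce the singularities found below.

The disagreement with Ref. [6] comes from one phase. The hopping block used there is $J_0+J_1\sigma_y$, which is not invariant under time reversal and splits the Kramers doublets. The block (2) has the form $J_0\mp iJ_1\sigma_y$, with opposite signs for the two directions of hopping. The two Bessel functions then add in quadrature.

## IV. Density of states in the wings

### A. A bound on the effect of all other impurities

Fix $\varepsilon\neq\varepsilon_0$. Choose $\eta>0$ and a length $R$ such that $\mu\equiv t(R)<|s|-\eta$. Let $K(\mathbf r)$ equal $G(\mathbf r)$ for $r>R$ and zero otherwise, and let $\|K\|$ be the norm of convolution with $K$. Finally, choose $h$ such that
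$$h\ge\max\big(4v,\ n^2\|K\|^2\big),\qquad v=n\int_{r>R}t^2\,d^2r.\tag{11}$$
We split $T$ into short bonds, $r_{ij}\le R$, and long bonds.

*Short bonds.* They divide the impurities into clusters, and a two-site cluster has eigenvalues $\pm t$. For $\sigma>\mu$, compare the number of eigenvalues above $\sigma$ (or below $-\sigma$) with the number of pairs having $t>\sigma$. The latter has density $\frac\pi2n^2\rho^2(\sigma)$.

The two numbers differ only in clusters of three or more sites. In such a cluster, each is at most three times the number of two-bond paths. The difference per unit area is thus at most $\frac32n(\pi nR^2)^2$.

*Long bonds: exceptional sites.* Call a site bad if $S_i=\sum_{j:\,r_{ij}>R}t^2(r_{ij})$ exceeds $h$. Each term is at most $\mu^2$, so Poisson statistics gives $\langle e^{S_i/\mu^2}\rangle\le e^{2v/\mu^2}$. By Markov's inequality and convexity, the fraction of bad sites is at most
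$$\frac{e^{2v/\mu^2}-1}{e^{h/\mu^2}-1}\le\frac{4v}h\,e^{-h/2\mu^2}.$$
Deleting their long bonds is a perturbation of rank at most twice their number. Call the remaining long-bond matrix $T'$.

*Long bonds: the remaining sites.* We use the inequality [8]
$$\Big\langle\operatorname{tr}\exp\sum_kX_k\Big\rangle\le\operatorname{tr}\exp\sum_k\ln\langle e^{X_k}\rangle,$$
valid for independent Hermitian random matrices. Let $Y=\sum_yY_y$ be a sum over a Poisson process, with $0\le Y_y\le1$. Split the process into many independent copies of low intensity. In the limit, the exponent on the right becomes the intensity integral of $e^{Y_y}-1\le2Y_y$. Hence
$$\langle\operatorname{tr}(e^Y-1)\rangle\le\operatorname{tr}\big(e^{2\langle Y\rangle}-1\big).\tag{12}$$
This extends to finite-rank operators $Y_y$ on $L^2$ by finite-dimensional compression and Fatou's lemma.

Color each impurity red or blue with equal probability. Then $T'$ is the color average of twice its red–blue part. The functional $\Phi(X)=\operatorname{tr}(e^{X^2/4h}-1)$ is convex, so
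$$\langle\Phi(T')\rangle\le2\big\langle\operatorname{tr}(e^{CC^\dagger/h}-1)\big\rangle,$$
where $C$ is the block of $T'$ with red rows and blue columns.

Enlarge $C$ to the matrix $K(\mathbf r_i-\mathbf y)$ containing all red rows and all blue columns with $\sum_{i\ \mathrm{red}}\|K(\mathbf r_i-\mathbf y)\|^2\le h$. This can only increase its singular values.

For fixed red sites, $CC^\dagger/h$ is now a Poisson sum over blue sites of terms between 0 and 1. Its mean is at most $n\Gamma/2h$, where $\Gamma$ is the Gram matrix of the functions $K_i=K(\cdot-\mathbf r_i)$. By Eq. (12), the blue average of $\operatorname{tr}(e^{CC^\dagger/h}-1)$ is at most $\operatorname{tr}(e^{n\Gamma/h}-1)$.

The matrix $n\Gamma/h$ has the same nonzero spectrum as $(n/h)\sum_i|K_i\rangle\langle K_i|$. This is a Poisson sum over red sites of terms with norm $v/h\le1$. Its mean is $n^2K\chi K/2h$, where $\chi$ is the indicator of the sample, of area $\Omega$. Applying Eq. (12) again and using $n^2\|K\|^2\le h$, we find
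$$\langle\Phi(T')\rangle\le2\operatorname{tr}\big(e^{n^2K\chi K/h}-1\big)\le\frac{4n^2}h\operatorname{tr}K\chi K=\frac{4nv\Omega}h.$$
Each eigenvalue of $T'$ with modulus at least $\eta$ contributes at least $e^{\eta^2/4h}-1$ to $\Phi$.

Weyl's inequalities for the eigenvalues of a sum combine the three estimates into
$$\frac\pi2n^2\rho^2(|s|+\eta)-\mathcal E\le P(\varepsilon)\le\frac\pi2n^2\rho^2(|s|-\eta)+\mathcal E,\tag{13}$$
$$\mathcal E=\frac32n(\pi nR^2)^2+\frac{4nv}h\left[\frac1{e^{\eta^2/4h}-1}+2e^{-h/2\mu^2}\right].\tag{14}$$

To check Eq. (11), note that $v\le nI$ and
$$\|K\|\le\frac1\varepsilon+\int_{r<R}t\,d^2r\le\frac1\varepsilon+(\pi R^2I)^{1/2}.$$
Any $h\ge4nI$ is therefore admissible when $\pi nR^2\le1$ and $n\le\varepsilon^2I$.

### B. Low density at fixed spin-orbit coupling

Let $n\to0$ with all other parameters fixed. Put $\Lambda=\ln(\varepsilon/n)$, and take $R=\Lambda/q$, $h=4nI$, $\eta^2=8h\Lambda$. Equation (3) gives $\mu^2=O(n^2)$, so $\mathcal E=O(n^3\Lambda^4)$ and
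$$P(\varepsilon)=\frac\pi2n^2\rho_\varepsilon^2\Big[1+O\big(\sqrt{n\Lambda}\big)\Big].\tag{15}$$
The leading term is analytic for $\varepsilon\ne\varepsilon_0$. The singularities of Ref. [6] would appear in this term, at energies independent of $n$. They are therefore absent.

The leading term remains correct if $\varepsilon\to\varepsilon_0$ together with $n\to0$, as long as $n\rho_\varepsilon^2\to0$. In that case take $R=2\rho_\varepsilon$, $\eta=|s|/2$ and $h=e^{-3q\rho_\varepsilon}$. Equation (3) and the bound $\|K\|\le\int_{r>R}t\,d^2r$ show that Eq. (11) holds. They also give $\rho(|s|\pm\eta)=\rho_\varepsilon+O(1/q)$ and $\mathcal E=O(n^3\rho_\varepsilon^4+n^2e^{-q\rho_\varepsilon})$.

### C. Strong spin-orbit coupling

Now fix $\varepsilon/\varepsilon_0\in(0,4)$, different from 1, and let
$$\delta=\frac{k_c}{k_0}\to0,\qquad \nu\ln\frac1\delta\to0,\qquad\text{where }\ \nu=\frac n{k_0k_c}.\tag{16}$$
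Measure $t,s,\eta,\mu$ in units of $k_0/4q$, and $v,h,nI$ in the square of this unit. Then $nI=O(\nu)$ by Eq. (5).

Take $k_0R=\delta^{-1/5}$, $h=4nI+\delta^{1/10}$, and a small fixed $\eta$. This choice is admissible, and $\mu^2=O(\delta^{1/5})$ by Eq. (3).

In units of $n^2/k_0^2$, the first term of Eq. (14) is $O(\nu\delta^{1/5})$, and the prefactor of the second is $O(\delta^{-11/10})$. The bracket vanishes faster than any power of $\delta$, because $h\ln(1/\delta)\to0$ and $h/\mu^2\ge\mathrm{const}\cdot\delta^{-1/10}$. Thus $k_0^2\mathcal E/n^2\to0$.

Using Eq. (9) and then letting $\eta\to0$, we obtain $k_0^2P/n^2\to\pi x^2/2$, where $f(x)=|\kappa|$. Differentiating this limit with the help of Eq. (10) gives our main result:
$$\boxed{\,g(\varepsilon)=\frac{\pi n^2}{2k_0^2\sqrt{\varepsilon\varepsilon_0}}\;\frac{|\kappa|\,x^2}{J_1^2(x)},\qquad J_0^2(x)+J_1^2(x)=\kappa^2.\,}\tag{17}$$
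It is the limit of the density of states integrated over any fixed interval of $\varepsilon/\varepsilon_0$ inside $(0,1)$ or $(1,4)$.

Let $j_N$ be the $N$th positive zero of $J_1$, and let $f_N=|J_0(j_N)|$. Near this zero, Eq. (10) gives $f-f_N\simeq-f_N(x-j_N)^3/3j_N$. Consequently Eq. (17) diverges at the energies
$$\varepsilon_N^\pm=\varepsilon_0(1\pm f_N)^2,\tag{18}$$
and on both sides of each of them
$$g\simeq\frac{\pi n^2}{k_0^2}\left[\frac{j_N^4}{18f_N\sqrt{\varepsilon_N^\pm\varepsilon_0}}\right]^{1/3}\big|\varepsilon-\varepsilon_N^\pm\big|^{-2/3}.\tag{19}$$
The first two pairs of singularities lie at $\varepsilon/\varepsilon_0\approx1.968,\ 0.357$ and $1.690,\ 0.490$.

Equation (8) also shows how the peaks of the pair term (15) are rounded at small finite $\delta$. By Eq. (3), the integral in Eq. (8) equals $(2k_0/\pi q)[1+o(1)]$. Moreover, $4qB/k_0=J_1(x)+O(\delta)$, and the energy derivative of $4qt/k_0$ is $O(\delta/\varepsilon_0)$. Differentiating Eq. (7) then reproduces Eq. (17), to relative accuracy $o(1)$, with $x=k_0\rho_\varepsilon$ and
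$$J_1^2(x)\ \longrightarrow\ J_1^2(x)+\frac{2q}{\pi k_0}.\tag{20}$$
The peaks have relative height of order $k_0/k_c$ and width of order $\varepsilon_0(k_c/k_0)^{3/2}$.

## V. Density of states in the body of the band

### A. The limiting shape

When $n\rho_\varepsilon^2\sim1$, pairs compete for the same impurities and Eq. (15) fails. To treat this region, measure distances $d$ in units of $n^{-1/2}$ and consider the limit
$$\beta=\frac{k_c}{n^{1/2}}\to\infty,\qquad\frac{k_0}{n^{1/2}}\to\xi\in[0,\infty].$$
We parametrize the energy by a fixed $\lambda>0$:
$$|\varepsilon-\varepsilon_0|=w\,e^{-\beta\lambda},\qquad w=\varepsilon_0\big(1+k_0^2/k_c^2\big)^{-1/4}.\tag{21}$$
After division by the common factor $(|z|/q)^{1/2}$, Eqs. (3) and (5) give $t=e^{-\beta d+o(\beta)}$ and $|s|=e^{-\beta\lambda+O(1)}$.

*Reduction to boxes.* Divide the sample into squares of side $L$. Bonds between different squares with $d\le\lambda+1$ involve a fraction at most $4(\lambda+1)/L$ of the sites, which bounds their rank.

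For the longer bonds between squares, the trace of the squared matrix is at most $e^{-2\beta(\lambda+1)+o(\beta)}$ per site. A vanishing fraction of their eigenvalues thus exceeds $|s|/2$ in modulus. Up to an error $4(\lambda+1)/L+o(1)$, the ratio $P/n$ therefore lies between the counts for isolated boxes with thresholds $s/2$ and $3s/2$.

*Covers.* A cover of the points in a box is a partition into monomers, dimers, and closed loops of $\ell\ge3$ sites. Dyson's cycle expansion of the quaternion determinant [11] gives the characteristic polynomial, with one root per doublet:
$$\operatorname{Qdet}(y-T)=\sum_{\text{covers}}y^{M}\prod_{\text{dimers}}(-t^2)\prod_{\text{loops}}\Big(-2W\prod t\Big).\tag{22}$$
Here $M$ is the number of monomers. The factor $W\in[-1,1]$ is the scalar part of the product of the rotations $e^{-i\tau\theta}$ around a loop.

At either threshold, each term has modulus at most $e^{-\beta\mathcal L+o(\beta)}$, where the cost of a cover is
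$$\mathcal L=\lambda M+2\sum_{\text{dimers}}d+\sum_{\text{loops}}\text{perimeter}.\tag{23}$$

The cheapest cover is almost surely unique. Indeed, the difference of two costs is analytic in the positions of distinct points. It is not identically zero, because it has a cusp where the ends of some bond merge.

The cheapest cover has two further properties.

- It contains no even loop, since the perimeter of such a loop is the mean cost of its two dimerizations.
- All its bonds are shorter than $\lambda$. For a dimer, compare with two monomers. For an odd loop, delete a bond of length $d$. The remaining chain has two alternating dimerizations with one monomer each, and their mean cost is the perimeter plus $\lambda-d$.

*Spin factors.* For finite $\xi$, we have $\theta\to\xi d$. Then $W$ tends to an analytic function of the positions, which approaches 1 for small loops. This function is almost surely nonzero.

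For $\xi=\infty$, note that the $\ell$ bond lengths of a loop have a joint probability density. By the Riemann–Lebesgue lemma, its phases $\theta$ modulo $2\pi$ become independent, uniform, and independent of the positions. As a function of these phases, $W$ is a nonzero trigonometric polynomial that changes sign when one phase is shifted by $\pi$. Its limiting distribution is thus symmetric and has no atom at zero.

In both cases, with probability tending to one, every loop of the cheapest cover has $|W|>1/\beta$. The term of that cover then exceeds the sum of the moduli of all other terms in Eq. (22).

*Counting levels.* Scale all bonds outside the cheapest cover continuously to zero. The dominant term is unchanged and no other term grows, so no eigenvalue crosses a threshold. The matrix splits into three kinds of blocks.

- A monomer has eigenvalue zero.
- A dimer has one eigenvalue beyond the threshold on each side.
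- An odd loop has all its eigenvalues beyond the thresholds. It is the cheapest cover of its own sites, so its term also dominates its own determinant at all smaller $|y|$.

Removing one site from an odd loop leaves an even chain, whose spectrum is symmetric and nonzero. By interlacing, the loop has $(\ell\pm1)/2$ negative eigenvalues. The product of all its eigenvalues is $2W\prod t$. Its number of positive eigenvalues minus its number of negative ones is therefore $(-1)^{(\ell-1)/2}\operatorname{sgn}W$.

Let $p_L$ be the mean density of monomers in a box. Let $a_L$ be the mean sum of these loop signatures per unit area, as $\beta\to\infty$. The counts are bounded by the number of points, so their means converge.

We have shown that every limit point of $P/n$ lies within $4(\lambda+1)/L$ of $\frac12(1-p_L\pm a_L)$. Since $L$ is arbitrary, $p_L$ and $a_L$ converge as $L\to\infty$, and
$$\boxed{\,\frac{P(\varepsilon)}n\to\frac12\big[1-p(\lambda)\pm a(\lambda,\xi)\big],\qquad a(\lambda,\infty)=0.\,}\tag{24}$$
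The upper sign refers to $\varepsilon>\varepsilon_0$. The fraction of levels within $we^{-\beta\lambda}$ of $\varepsilon_0$ tends to $p(\lambda)$, which does not depend on the spin-orbit coupling.

### B. Asymmetry and absence of singularities

For finite $\xi$ the band is asymmetric. At small $\lambda$, every triangle in the cheapest cover has $W>0$ and signature $-1$. Any triple with sides shorter than $\lambda/2$, and no other point within $\lambda$, forms such a triangle. Their density is thus at least $c\lambda^4$ with $c>0$. A longer loop requires four neighbors within $2\lambda$ of a site, so such loops have density $O(\lambda^8)$. Hence $a(\lambda,\xi)<0$ at small $\lambda$.

By Eq. (24), this asymmetry disappears for $k_0\gg n^{1/2}$. Spin-orbit coupling therefore changes the band at leading order even when $k_0\ll k_c$.

Next we bound the slope of the nonincreasing function $p$. The number of non-monomer sites equals the number of eigenvalues beyond the thresholds. By interlacing, adding one point raises it by 0, 1 or 2. It is unchanged if the new point has no neighbor within $\lambda$.

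Set the monomer cost to 1 and the intensity to $u$. By scaling, the density of non-monomer sites is $u[1-p(\sqrt u)]$. In a box, the derivative of this density with respect to $u$ is the mean effect of adding one point. It therefore lies between 0 and $2(1-e^{-\pi u})$. These bounds on increments survive as $L\to\infty$. Putting $u=\lambda^2$, we find that $p$ is locally Lipschitz and that, almost everywhere,
$$0\le-p'(\lambda)\le\frac4\lambda\big(1-e^{-\pi\lambda^2}\big).\tag{25}$$
The limiting density of states per unit $\lambda$ is thus bounded throughout the body of the band.

### C. Depletion near the single-impurity level

Any monomer $i$ can be inserted next to any other point $j$ at an extra bond cost of at most $2d_{ij}$. If $j$ is a monomer, form a dimer. Otherwise, reroute a bond of $j$ through $i$ and use the triangle inequality. Insertion saves at least $\lambda$ in monomer cost. Hence a monomer of the cheapest cover has no neighbor within $\lambda/2$, and $p\le e^{-\pi\lambda^2/4}$.

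For a lower bound, suppose that every $j\ne i$ has a neighbor $j'\ne i$ with
$$d_{jj'}<d_{ij}-\lambda/2.\tag{26}$$
Then $i$ is a monomer of the cheapest cover, for the following reasons.

- If $i$ formed a dimer with $j$, we could break it and insert $j$ next to $j'$. The cost would change by at most $\lambda-2d_{ij}+2d_{jj'}<0$.
- If $i$ lay on an odd loop between $j$ and $l$, we could make it a monomer and dimerize the remaining chain in two ways. The first covers the whole chain. The second leaves out $j$ and $l$, which we reinsert next to $j'$ and $l'$. The mean change in cost is at most $\lambda-d_{ij}-d_{il}+d_{jj'}+d_{ll'}<0$.

To enforce Eq. (26), require that no other point lie within $\lambda/2+2$ of $i$. Divide the adjacent ring of unit width into $\lceil\pi\lambda+6\pi\rceil$ equal sectors, and require at least two points in each.

A sector has diameter at most 2. Equation (26) then holds for every $j$, with $j'$ chosen in the sector lying in the direction of $j$. Each sector has area above $3/4$, so it contains at least two points with probability above $e^{-2}$. Multiplying the probabilities gives
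$$e^{-\pi\lambda^2/4-4\pi\lambda-53}\le p(\lambda)\le e^{-\pi\lambda^2/4}.\tag{27}$$

At large $\lambda$, the fraction of levels closer to $\varepsilon_0$ than $\varepsilon$ is therefore
$$\exp\left[-\frac{\pi n}{4k_c^2}\ln^2\frac w{|\varepsilon-\varepsilon_0|}+O(\lambda)\right].$$
The nearest-neighbor argument used in Ref. [6] gives an exponent four times larger. The difference reflects the shift of an unpaired level through a triangle, noted by Lifshitz [1]. This shift involves two long hops, so a void of half the radius suffices.

## VI. Concluding remarks

The singularities (19) come from distances at which the pair splitting is stationary. A pair always hybridizes, but a triple can leave a level unshifted. By Eq. (22), this happens exactly when $W=0$. For an equilateral triangle of side $\rho$,
$$W=\cos\theta\,\big(\cos^2\theta+\tfrac32\sin^2\theta\big).$$
At strong coupling this vanishes when $J_0(k_0\rho)=0$.

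The range (16) exceeds the Lifshitz regime $n\ll k_c^2$ by the large factor $(k_0/k_c)/\ln(k_0/k_c)$. We do not expect it to extend beyond $n\sim k_0k_c$, where the mean square eigenvalue $nI$ becomes comparable to $s^2$ in the wings.

Our many-impurity results concern the integrated density of states in the stated limits. They do not establish pointwise smoothness at fixed $n$. Equation (24) resolves fixed intervals of $\lambda$, and Eq. (27) applies after the limit $\beta\to\infty$. Finer structure in the body of the band, and the value of $g$ exactly at $\varepsilon_0$, remain open.
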